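# Bounded Recall in Omega-Regular Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strategy has bounded recall if, for some $k$, its moves are determined by the last $k$ vertices of the play. Such strategies are standard in repeated games and in control, and they are strictly weaker than finite-memory strategies. We study whether a game on a finite graph with an $\omega$-regular objective can be won with bounded recall when $k$ is not given. We prove that this is decidable: if some recall suffices, then so does a recall polynomial in the graph and exponential in the automaton for the objective. The exponential cannot be avoided, and for safety objectives the problem is NEXPTIME-complete. As a consequence, one can decide whether a parity game with partial observation is won by a controller that sees a finite window of its actions and observations.

## 1 Introduction

Reactive synthesis turns a specification into a game on a graph between a controller, Eve, and her environment, Adam. If the objective is $\omega$-regular and Eve can win, then she can win with finite memory [BL69]. This memory may have to store a piece of information for an arbitrarily long time.

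A simpler kind of controller has no internal state and looks only at a sliding window over the play. It is known as a strategy with *bounded recall* in repeated games [Le88] and in strategic logics [ÅW09], and as a finite-window policy in control [KY22].

| vertex | $s$ | $a$, $b$ | $c$ | $d$ | $e$ |
|---|---|---|---|---|---|
| owner | Adam | Adam | Adam | Eve | Eve |
| successors | $a,b$ | $c$ | $d,e$ | $c$ | $a',b'$ |

*Figure 1: A game starting in $s$. The vertices $a'$ and $b'$ are sinks.*

In the game of Figure 1, Eve must avoid $b'$ if Adam's first move is $a$, and avoid $a'$ otherwise. One bit of memory is enough. No bounded recall is, because Adam can cycle through $c$ and $d$ until his first move has left the window. Now replace the edge $d\to c$ by the edges $d\to a$ and $d\to b$. The new choice has no bearing on the objective, but Eve can use it to keep rewriting the bit into the play, and she wins with recall $3$.

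For a given $k$, one can try all strategies with recall $k$. To our knowledge, it was not known for $\omega$-regular objectives whether the search over $k$ can ever be stopped. The usual memory bounds do not help, since a small winning automaton may be unable to forget.

We prove that the search can be stopped. Let the graph have vertex set $V$, and let the losing plays be given by a nondeterministic Büchi automaton with $n$ states. If Eve wins with bounded recall, then she wins with recall $(|V|\cdot 2^{n^2})^{O(1)}$. The problem is therefore in 2NEXPTIME. Recall $2^{\Omega(\sqrt{n\log n})}$ is sometimes needed. For safety objectives the problem is NEXPTIME-complete, even for deterministic automata, where the ordinary game is solved in polynomial time. The general bound also gives decidability for LTL objectives and for games with partial observation.

The proof follows the example. Where Eve has two harmless moves, she uses them to signal her memory state. Where her moves are forced for a long time, they must agree with those of the given bounded-recall strategy, and that strategy shows her how to forget.

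**Related work.** Ågotnes and Walther [ÅW09] and Belardinelli et al. [BLMY22] study strategic logics in which the recall is given. Kara and Yüksel [KY22] show that long windows are nearly optimal in certain stochastic systems. Rabinovich and Thomas [RT07] restrict strategies by logical definability instead.

The closest results concern safety constraints. Salo and Törmä [ST15] decide whether a block map between subshifts of finite type has a section that is a block map; there the window also looks ahead. Van Gool and Marti [GM23] relate unification to the existence of a homomorphism from some de Bruijn graph to a given labelled graph. As far as we know, they later proved this problem decidable with Sweering. Safety objectives reduce to it by a subset construction, so for safety we claim the exact complexity and not the decidability.

We borrow three techniques. Replacing a short word by a long equivalent one is used to speed up local algorithms [CP19] and to bound lookahead in delay games [KZ16]. Our markers are a one-sided form of Krieger's [Kr82]. Linial's colouring [Li92] keeps their range polynomial.

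**Organization of the paper.** Section 2 fixes the definitions. Section 3 gives the construction of bounded-recall strategies on which both upper bounds rest. Section 4 treats safety objectives. Section 5 treats all $\omega$-regular objectives, together with LTL and partial observation.

## 2 Definitions

### 2.1 Games

**Definition 2.1 (Arena).** An *arena* is a finite directed graph with vertex set $V=V_E\uplus V_A$ and an initial vertex $v_0$, in which every vertex has a successor. Eve owns $V_E$ and Adam owns $V_A$.

A *play* is an infinite path $v_0v_1\cdots$, and its indices are called *times*. A *history* is a finite nonempty prefix of a play. The last letter of a word $u$ is $\mathrm{last}(u)$. A *strategy* $\sigma$ maps each history ending in $V_E$ to a successor of its last vertex. The plays and histories that follow $\sigma$ are the $\sigma$*-plays* and $\sigma$*-histories*. Given an *objective* $W\subseteq V^\omega$, the strategy is *winning* if all $\sigma$-plays are in $W$.

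### 2.2 Winning conditions

The objective is given by a nondeterministic Büchi automaton $\mathcal N$ over $V$ that accepts the complement of $W$. It has a set $P$ of $n$ states, initial states $I$ and accepting states $F$. For $B\subseteq P$, let $B\cdot u$ be the set of states reachable from $B$ by reading $u$. Let $W_B$ be the set of infinite words with no accepting run from $B$. Thus $h\pi\in W$ if, and only if, $\pi\in W_{I\cdot h}$.

We have a *safety objective* if $F=\{\bot\}$, where $\bot$ is a sink with a loop on every letter. A play is then winning when none of its prefixes can lead to $\bot$.

The *profile* $[u]$ of a finite word records, for each pair of states, whether some run on $u$ leads from the first to the second, and whether some such run takes a transition into $F$. There are at most $3^{n^2}$ profiles, and $[uu']$ is determined by $[u]$ and $[u']$. Replacing runs piece by piece gives Büchi's classical observation:

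$$\text{if } u_i,u_i' \text{ are nonempty and } [u_i]=[u_i'] \text{ for all } i, \text{ then } u_0u_1\cdots\in W\iff u_0'u_1'\cdots\in W. \tag{1}$$

### 2.3 Bounded recall

For $k\ge1$, let $\mathrm{suf}_k(h)$ be the suffix of $h$ of length $k$, or $h$ itself if it is shorter.

**Definition 2.2 (Recall).** A strategy $\sigma$ has *recall* $k$ if $\sigma(h)$ depends only on $\mathrm{suf}_k(h)$. It has *bounded recall* if it has recall $k$ for some $k$.

Let $\sigma$ be winning with recall $k$. A *context* is a word $z=\mathrm{suf}_k(h)$ where $h$ is a $\sigma$-history. A word $u$ is *playable from* $z$ if $hu$ is a $\sigma$-history or a $\sigma$-play. For finite $u$ we then put $z\cdot u=\mathrm{suf}_k(hu)$. Neither notion depends on the choice of $h$. Let $B_z$ be the union of the sets $I\cdot h$ over all $\sigma$-histories $h$ with context $z$. For $u$ playable from $z$, the definitions give:

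- **(C1)** if $u$ is finite and $|u|\ge k$, then $z\cdot u=\mathrm{suf}_k(u)$;
- **(C2)** if $u$ is finite, then $B_z\cdot u\subseteq B_{z\cdot u}$;
- **(C3)** if $u$ is infinite, then $u\in W_{B_z}$.

### 2.4 Decision problem

**Bounded recall problem.** Given an arena and an automaton $\mathcal N$, does Eve have a winning strategy with bounded recall?

### 2.5 Routines

Our constructions use finite-memory strategies that may leave several moves open.

**Definition 2.3 (Routine).** A *routine* is a finite set of states, where each state $q$ has:

- a *location* in $V$;
- a nonempty set $A(q)$ of successors of its location, containing all of them if the location is in $V_A$;
- for each $v\in A(q)$, a next state $q\cdot v$ located at $v$.

The state $q$ is *free* if it is located in $V_E$ and $|A(q)|\ge2$. A finite word $w$ is *forced from* $q$ if $q\cdot w$ is defined and $q\cdot w'$ is not free for any proper prefix $w'$ of $w$.

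**Lemma 2.4.** *In a routine with at most $L$ states, let $u^L$ be forced from $q$. Then every power of $u$ is forced from $q$, and $q\cdot u^{L+j}=q\cdot u^L$ for some $j\ge1$.*

*Proof.* Two of the states $q,q\cdot u,\dots,q\cdot u^L$ coincide, and the path repeats from there on. ∎

## 3 Schemes

A scheme is a family of routines, together with a way of forgetting after a long forced word.

**Definition 3.1 (Scheme).** A *scheme* consists of an integer $L$, a finite disjoint union $Q$ of routines with at most $L$ states each, a state $q_0\in Q$ located at $v_0$, and the following *targets* in $Q$:

- for all states $q,q'$, possibly equal, and each word $w$ of length $L$ forced from both, a state $\mathrm{merge}(\{q,q'\},w)$ located at $\mathrm{last}(w)$;
- for each nonempty word $u$ such that $u^L$ is forced from some state, a state $\mathrm{loop}(u)$ located at $\mathrm{last}(u)$.

A *run* on a play $v_0v_1\cdots$ starts in $q_0$ and reads $v_1v_2\cdots$ along the transitions, with optional jumps. Suppose it has just read, from a state $q$ and without jumping, a word $w$ forced from $q$. It may then *jump* to any defined target $\mathrm{merge}(\{q,q'\},w)$, or to $\mathrm{loop}(u)$ if $w=u^L$. The scheme is *winning* if every play that has a run is in $W$.

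This section proves the following theorem.

**Theorem 3.2.** *If there is a winning scheme, then Eve has a winning strategy with recall $O(N^5)$, where $N=L(\lceil\log_2|Q|\rceil+1)+|V|$.*

Eve will follow a run of the scheme. At certain times, the markers, she starts a procedure that reveals her state within $N$ steps. Long periodic stretches contain no markers, and there she uses the loop targets.

### 3.1 Markers

Fix a play. For $t\ge 2N-1$, let $x_t=v_{t-2N+1}\cdots v_t$. Such a time $t$ is *calm* if $x_t$ has a period at most $N$, and *rough* otherwise. For calm $t$, let $p_t$ be the least period of $x_t$. The time $t$ is *deep* if all $2N^2$ times in $(t-2N^2,t]$ are calm.

**Lemma 3.3.** *If $t$ and $t+1$ are calm, then $p_{t+1}=p_t$, and hence $v_{t+1}=v_{t+1-p_t}$.*

*Proof.* By the theorem of Fine and Wilf [FW65], a word of length at least $p+p'-1$ with periods $p$ and $p'$ has period $\gcd(p,p')$. So the overlap of $x_t$ and $x_{t+1}$ has period $g=\gcd(p_t,p_{t+1})$. The overlap contains a full period of each of the two words, so both have period $g$. By minimality, $p_t=g=p_{t+1}$. ∎

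Take a prime field $\mathbb F$ with $2N^2\le|\mathbb F|\le4N^2$ and regard $V$ as a subset of $\mathbb F$. Let $f_t$ be the polynomial of degree less than $2N$ whose coefficients are the letters of $x_t$. If $t$ is rough and $s\in[t-N,t)$ is rough, then $f_s\ne f_t$, since otherwise $x_t$ would have period $t-s$. Each difference $f_t-f_s$ has fewer than $2N$ roots. Hence some $a\in\mathbb F$ satisfies $f_t(a)\ne f_s(a)$ for all rough $s\in[t-N,t)$.

The *colour* of a rough time $t$ is $(a,f_t(a))$ for the least such $a$. Distinct rough times at distance at most $N$ have distinct colours. We order the $M=|\mathbb F|^2$ colours linearly. A *marker* is a rough time $t$ whose colour is smaller than that of every rough time in $[t-N,t)$. In particular, a rough time that directly follows a deep time is a marker.

**Lemma 3.4.** *If $s_0$ is rough, there is a marker $s$ with $|s-s_0|\le(M-1)N$ such that $(s,s+N]$ contains no marker.*

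*Proof.* Start at $s_0$. While the current time is not a marker, move back by at most $N$ to a rough time of smaller colour. Then, while another marker follows within $N$ steps, move forward to it. Every move decreases the colour, so there are at most $M-1$ moves. ∎

### 3.2 The strategy

We define a strategy $\tau$ with memory $(\Theta,\theta,w)$. Here $\Theta\subseteq Q$ is a set of *candidates*, $\theta\in\Theta$, and $w$ is a word of length less than $L$. For each $q\in\Theta$, the state $q\cdot w$ is defined and located at the current vertex. The *current state* is $\theta\cdot w$. Intuitively, $\Theta$ is what an observer who arrived at the last marker knows about $\theta$. The initial memory is $(\{q_0\},q_0,\varepsilon)$. All arbitrary choices below are made using fixed orders on $V$ and $Q$.

**Moves.** At a time $t$ with $v_t\in V_E$, Eve assigns a vertex $\alpha(q)\in A(q\cdot w)$ to every candidate $q$, and plays $\alpha(\theta)$.

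- If $|\Theta|\ge2$, she first treats the candidates for which $q\cdot w$ is not free. She then gives each other candidate, in turn, one of its vertices that has been used least so far.
- If $|\Theta|=1$, she picks any vertex of $A(\theta\cdot w)$, except that she avoids $v_{t+1-p_t}$ when $t$ is calm and $\theta\cdot w$ is free.

**Updates.** When the next vertex $v=v_{t+1}$ is known, she performs the following steps in order.

1. If $t$ is deep and $t+1$ is rough, let $u=v_{t-p_t+1}\cdots v_t$ and set the memory to $(\{\mathrm{loop}(u)\},\mathrm{loop}(u),\varepsilon)$.
2. If $v_t\in V_E$, discard the candidates $q$ with $\alpha(q)\ne v$. In all cases, append $v$ to $w$.
3. If $|w|=L$, a *round* ends. If $|\Theta|\ge2$ and $w$ is forced from every candidate, split $\Theta$ into pairs and at most one singleton, and replace each member of a part $X$ by $\mathrm{merge}(X,w)$. Otherwise replace each candidate $q$ by $q\cdot w$. In both cases $\theta$ is replaced in the same way, and $w$ becomes $\varepsilon$.
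4. If $t+1$ is a marker, set $\theta:=\theta\cdot w$ and $w:=\varepsilon$, and let $\Theta$ be the set of all states located at $v$.

The next two lemmata concern only the updates up to the time considered. They show in particular, by induction on time, that step 1 is well defined.

**Lemma 3.5.** *If $(s,s+N]$ contains no marker, then $|\Theta|=1$ from time $s+N$ until the next marker.*

*Proof.* Steps 1 and 4 apply only at markers, and the other steps never enlarge $\Theta$. The interval contains $\lceil\log_2|Q|\rceil$ complete rounds. So it suffices to show that a round starting with $j\ge2$ candidates ends with at most $\lceil j/2\rceil$.

Consider the candidates left just before step 3 ends the round. If $w$ is forced from all of them, the claim follows from step 3. Otherwise one of them passed through a free state, and was assigned the vertex $v$ that was then played. Let $c$ be the number of candidates assigned $v$ at that move; we may assume $c\ge2$. The last of them to be treated had another vertex available, which had been used at least $c-1$ times. Hence $2c-1\le j$, and only $c\le\lceil j/2\rceil$ candidates survived the move. ∎

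**Lemma 3.6.** *Let $t$ be deep, $p=p_t$ and $u=v_{t-p+1}\cdots v_t$. Between times $t-Lp$ and $t$, the current state reads $u^L$ without jumping, and this word is forced. If $v_t\in V_E$, then Eve plays $v_{t+1-p}$ and $t+1$ is calm.*

*Proof.* By Lemma 3.3, the word read is $u^L$. There is no marker in $(t-2N^2,t]$. So Lemma 3.5 gives $|\Theta|=1$ from time $t-2N^2+N\le t-Lp$ on, and no jump occurs after that time.

Suppose the current state were free at some time $s\in[t-Lp,t)$. Then Eve would avoid $v_{s+1-p_s}$, and $s+1$ would be rough by Lemma 3.3. Hence $u^L$ is forced. By Lemma 2.4, so is $u^{L+1}$. If $v_t\in V_E$, the only move available to Eve is therefore the first letter of $u$. ∎

Step 1 is thus performed only when $v_t\in V_A$, so that $\mathrm{loop}(u)$ can read $v$, and it is a permitted jump. So is the replacement of $\theta$ by a merge target in step 3. The current states therefore form a run of the scheme, and $\tau$ is winning.

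### 3.3 Recovering the memory from the window

*Proof of Theorem 3.2.* Let $J=2N^2+2N$. The last $J$ vertices determine whether a time is calm, deep or a marker. Together with the previous memory, they also determine each update. Put $D=2MN+2N^2$ and $K=D+J=O(N^5)$.

Consider a $\tau$-history that ends at time $t$ in $V_E$. We compute Eve's move from its last $K$ vertices. This is trivial if the history is shorter than $K$. Otherwise the window contains the last $J$ vertices of each time in $[t-D,t]$. If we find the memory at one of these times, we can simulate $\tau$ from there.

- If $t$ is deep, the move is $v_{t+1-p_t}$ by Lemma 3.6.
- If $t$ is not deep but some time in $[t-D,t)$ is, let $s$ be the last one. Then $s+1$ is rough. By step 1, the memory at time $s+1$ does not depend on the earlier memory.
- Otherwise $t-MN$ is not deep, so there is a rough time in $(t-MN-2N^2,\,t-MN]$. Lemma 3.4 gives a marker $s\in[t-D,t-N]$ with no marker in $(s,s+N]$. By step 4, the pair $(\Theta,w)$ at time $s$ depends only on $v_s$. Its later evolution does not depend on $\theta$. By Lemma 3.5, $\Theta=\{\theta\}$ at time $s+N$, which gives the whole memory.

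So, on $\tau$-histories, $\tau$ is a function of $\mathrm{suf}_K$. Extending this function arbitrarily to the other suffixes gives a strategy with recall $K$ and the same plays. ∎

## 4 Safety objectives

For safety objectives a single routine, built on sets of states of $\mathcal N$, is enough. This yields the exact complexity.

**Theorem 4.1.** *The bounded recall problem for safety objectives is NEXPTIME-complete. If the number of states of $\mathcal N$ is bounded by a large enough constant, it is NP-complete. Both lower bounds hold for deterministic automata.*

### 4.1 Certificates

**Definition 4.2.** A *certificate* is a set $\mathcal F$ of pairs $(v,B)$, with $v\in V$ and $B\subseteq P\setminus\{\bot\}$, such that:

- (a) $(v_0,I\cdot v_0)\in\mathcal F$, and $(v,B)\in\mathcal F$ implies $(v,B')\in\mathcal F$ for all $B'\subseteq B$;
- (b) $\mathcal F$ is a routine when $(v,B)$ is located at $v$, the set $A(v,B)$ consists of the successors $v'$ with $(v',B\cdot v')\in\mathcal F$, and that pair is the next state;
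- (c) if a word $w$ of length $L=|\mathcal F|^2$ is forced from both $(v,B)$ and $(v',B')$, then $(\mathrm{last}(w),(B\cup B')\cdot w)\in\mathcal F$.

**Proposition 4.3.** *If Eve wins with bounded recall, there is a certificate.*

*Proof.* Let $\sigma$ be winning with recall $k$. Let $\mathcal F$ consist of the pairs $(\mathrm{last}(z),B)$ with $z$ a context and $B\subseteq B_z$. No $B_z$ contains $\bot$, because $\sigma$ wins. Condition (a) is clear, and (b) follows from (C2).

If $B\subseteq B_z$ and $w$ is forced from $(\mathrm{last}(z),B)$, then $w$ is playable from $z$. Indeed, by induction along $w$ and (C2), the move of $\sigma$ is always allowed by the routine, so it is the only allowed move.

For (c), let $z$ and $z'$ be contexts for the two states. Two of the $L+1$ prefixes of $w$ lead to the same pair of states. Repeating the factor between them gives a word $w^*$ of length at least $k$ that is forced from both states and leads to the same states as $w$. It is playable from $z$ and $z'$. By (C1) and (C2), the set $(B\cup B')\cdot w=(B\cup B')\cdot w^*$ is contained in $B_y$ for the context $y=\mathrm{suf}_k(w^*)$. ∎

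**Proposition 4.4.** *If there is a certificate, Eve wins with bounded recall.*

*Proof.* We build a scheme with $Q=\mathcal F$, $L=|\mathcal F|^2$ and $q_0=(v_0,I\cdot v_0)$. The merge targets are the pairs given by (c).

For the loop targets, first note that a word forced from $(v,B)$ is forced from every $(v,C)\in\mathcal F$ with $C\supseteq B$. This follows by induction on the word, since $A(v,C)$ is a nonempty subset of $A(v,B)$, with equality when $v\in V_A$.

Fix $u$. Call a set $B$ *good* if $(\mathrm{last}(u),B)\in\mathcal F$ and all powers of $u$ are forced from this state. If $B$ is good, so is $B\cdot u$. If $B$ and $B'$ are good, so is $(B\cup B')\cdot u^L$: apply (c) to the prefix of $u^L$ of length $L$, and then the remark above.

Let $B_1,\dots,B_m$ be the sets $B\cdot u^L$, where $(v,B)$ ranges over the states from which $u^L$ is forced. They are good by Lemma 2.4. By induction on $m$, the set $(B_1\cup\dots\cup B_m)\cdot u^j$ is good for all large $j$. By Lemma 2.4 again, there are arbitrarily large $j$ with $B_i\cdot u^j=B_i$ for all $i$. So we may put $\mathrm{loop}(u)=(\mathrm{last}(u),B_1\cup\dots\cup B_m)$.

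Jumps only enlarge the second component of a state. After a history $h$, this component therefore contains $I\cdot h$, and it never contains $\bot$. The scheme is winning, and Theorem 3.2 applies. ∎

### 4.2 The bounded recall problem for safety objectives

*Proof of Theorem 4.1.* **Upper bounds.** Guess $\mathcal F$, which has at most $|V|2^n$ elements. Condition (c) concerns the endpoints of paths of length $L$ in the product of the routine with itself. So all three conditions can be checked in time polynomial in $|V|2^n$.

**NP-hardness.** We reduce from 3-colouring. Adam starts at a node $x$ of the graph, of his choice. At a node $x$ he may *wait* on a self-loop, *ask* and stay at $x$, or *move* to a neighbour. After an ask or a move, Eve names one of three colours. The vertices of the arena record the current node throughout. Her first colour is arbitrary. Later she must repeat her previous colour after an ask, and change it after a move. A deterministic safety automaton with a constant number of states checks this.

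Given a proper colouring, Eve wins by always naming the colour of the current node. Conversely, suppose she wins with recall $k$. Let $\gamma(x)$ be the colour she names when Adam waits $k$ times at $x$ and then asks. It does not depend on the earlier history. For an edge $(x,y)$, let Adam wait $k$ times at $x$, ask, move to $y$, wait $k$ times and ask. Eve names $\gamma(x)$, then some colour $\gamma'$, then $\gamma(y)$. Since she wins, $\gamma(x)\ne\gamma'=\gamma(y)$.

**NEXPTIME-hardness.** The 3-colouring problem is NEXPTIME-hard for graphs on $\{0,1\}^\ell$ whose edges are given by a circuit [PY86]. With variables $g$ for the gates, we obtain a 3-CNF formula $\varphi(x,y,g)$ that is satisfiable in $g$ exactly when $(x,y)$ is an edge.

We play the same game in *turns*. In each turn Adam spells out values for $x,y,g$ bit by bit, and announces wait, ask or move. The turn is *correct* if:

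- $x$ equals the $y$ of the previous turn, if there is one;
- $y=x$ for a wait or an ask, and $\varphi(x,y,g)$ holds for a move.

Correctness is a conjunction of polynomially many conditions $C_i$, each involving the announcement and at most three bits. After each turn Eve may *object* by naming an index $i$, which leads to a sink. Otherwise she names a colour after an ask or a move, under the same rules as before, and the next turn begins.

Before the first turn, Adam picks an index $i_0$ and then stays for as long as he likes on a vertex with a self-loop. An objection loses for Eve exactly when it names $i_0$ and $C_{i_0}$ holds. The automaton only has to store $i_0$ and a constant number of bits, so it is deterministic and of polynomial size.

Given a proper colouring, Eve objects to a violated condition if there is one, and otherwise names the colour of $y$ when required. This wins, and it uses only the last two turns.

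Conversely, suppose she wins with recall $k$, and let Adam take the initial self-loop $k$ times. Her later moves do not depend on $i_0$. So she never objects while all turns are correct, as an objection $i$ would lose for $i_0=i$. Waiting at $x$, with $g=0$, then produces a fixed word of the arena. The argument for NP-hardness now gives a proper colouring. ∎

## 5 Omega-regular objectives

We now prove the main result of the paper.

**Theorem 5.1.** *If Eve has a winning strategy with bounded recall, then she has one with recall $(|V|\cdot2^{n^2})^{O(1)}$. The bounded recall problem is in 2NEXPTIME.*

Sets of states no longer suffice. Switching between contexts with the same set $B_z$ is harmless once, but doing so infinitely often may lose. We instead give each context its own routine, of size independent of $k$. The number of contexts grows with $k$, but Eve only has to remember the routine. The contexts appear only in the proof that she wins.

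In Sections 5.1 and 5.2, $\sigma$ is a fixed winning strategy with recall $k$. A parity condition holds when the largest priority seen infinitely often is even. We use two classical results.

- Each $W_B$ is recognized by a deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$ priorities [Pi07].
- In a finite parity game, Eve has one positional strategy that wins from all her winning positions [EJ91].

### 5.1 A small routine for each context

**Proposition 5.2.** *There is a number $\nu=|V|^2\,2^{O(n^2)}$, independent of $\sigma$, with the following property. For each context $z$ there are a routine with at most $\nu$ states and a state $\iota(z)$ in it, located at $\mathrm{last}(z)$, such that:*

- *(a) every infinite word that can be read from $\iota(z)$ is in $W_{B_z}$;*
- *(b) if $\iota(z)\cdot x$ is defined and $w$ is forced from it, then $x'w$ is playable from $z$ for some $x'$ with $[x']=[x]$.*

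Fix $z$. Take a deterministic parity automaton for $W_{B_z}$, and extend its states to record the current vertex and the profile of the word read. Call the result $\mathcal D$. Its initial state $m_z$ records the vertex $\mathrm{last}(z)$. Let $\mathrm{pr}(m,u)$ be the largest priority of a state entered while reading $u$ from $m$, with $\mathrm{pr}(m,\varepsilon)=-1$. Put

$$R=\{(z\cdot x,\;m_z\cdot x)\mid x\text{ is finite and playable from }z\},$$

and let $S$ be the set of second components of $R$.

**Lemma 5.3.** *One can choose for each $m\in S$ a context $y_m$ with $(y_m,m)\in R$ so that the following holds. Let $m_0\in S$ and $m_{i+1}=m_i\cdot u_i$, where each $u_i$ is nonempty and playable from $y_{m_i}$. Then $\limsup_i\mathrm{pr}(m_i,u_i)$ is even.*

*Proof.* Consider the following parity game. From $m\in S$, Eve moves to a pair $(y,m)\in R$. Adam then moves to a pair $(\mathrm{pr}(m,u),m\cdot u)$, for some nonempty $u$ playable from $y$. A position $(c,m')$ of this last kind has priority $c$ and leads to $m'\in S$. All other positions have priority $0$. The game is finite.

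Eve wins from every $m\in S$. She first picks any $(y,m)\in R$. After each move of Adam she selects a word $u$ that justifies it, and continues with the context $y\cdot u$. The selected words form the tail of an infinite word playable from $z$, which $\mathcal D$ accepts by (C3). A positional winning strategy gives the required choice. ∎

*Proof of Proposition 5.2.* Let $m_0\in S$. A word $u$ is a *witness* of a triple $(m_0,m,c)$ if it is playable from $y_{m_0}$, with $m_0\cdot u=m$ and $\mathrm{pr}(m_0,u)=c$. The states of the routine are the triples that have a witness, so there are $|V|^2\,2^{O(n^2)}$ of them. We put $\iota(z)=(m_z,m_z,-1)$.

The state $q=(m_0,m,c)$ is located at the vertex recorded in $m$. The set $A(q)$ consists of the vertices $v$ such that $uv$ is playable from $y_{m_0}$ for some witness $u$ of $q$. For $v\in A(q)$ and $m'=m\cdot v$, define

$$q\cdot v=\begin{cases}(m',m',-1)&\text{if } q \text{ is free},\\ (m_0,m',\max(c,\mathrm{pr}(m,v)))&\text{otherwise.}\end{cases}$$

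Here $m'\in S$, and the two triples have witnesses $\varepsilon$ and $uv$ respectively. So this is a routine, and its middle component follows the run of $\mathcal D$.

If $q$ is located in $V_E$ and is not free, then $\sigma$ makes the same move after all witnesses of $q$. By induction on $w$, this gives:

$$\text{if } u \text{ is a witness of } q \text{ and } w \text{ is forced from } q, \text{ then } uw \text{ is a witness of } q\cdot w. \tag{2}$$

(a) Cut an infinite path from $\iota(z)$ after each transition that leaves a free state. The $i$-th piece starts in a state $(m_i,m_i,-1)$, which has witness $\varepsilon$.

Suppose some piece is infinite. By (2), its label is playable from $y_{m_i}$. Since $(y_{m_i},m_i)\in R$, the run of $\mathcal D$ has the same tail as its run on an infinite word playable from $z$. It is accepting by (C3).

Otherwise the $i$-th piece has a label $uv$, where $u$ is a witness of a free state $q$ by (2), and $v\in A(q)$. Then $q$ has a witness $u'$ such that $u'v$ is playable from $y_{m_i}$. Read from $m_i$, the words $uv$ and $u'v$ reach the same state with the same largest priority. By Lemma 5.3, the run of $\mathcal D$ is accepting.

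(b) Let $\iota(z)\cdot x=(m_0,m,c)$, and let $u$ be a witness of this state. Choose $x_0$ playable from $z$ with $z\cdot x_0=y_{m_0}$ and $m_z\cdot x_0=m_0$, and put $x'=x_0u$. Then $m_z\cdot x'=m=m_z\cdot x$, so $[x']=[x]$. By (2), $uw$ is playable from $y_{m_0}$. Hence $x'w$ is playable from $z$. ∎

### 5.2 A winning scheme

Let $Q$ be the disjoint union of *all* routines with at most $\nu$ states, one for each isomorphism type. A state is described by its location and at most $|V|$ transitions, so $\log|Q|=O(\nu|V|\log\nu)$. We regard each $\iota(z)$ as a state of $Q$. Put $q_0=\iota(v_0)$ and $L=\nu^2\,3^{n^2}$.

To define each target, we stretch the word $w$ that precedes the jump into a word $w^*$.

- For $\mathrm{merge}(\{q,q'\},w)$, two of the $L+1$ prefixes of $w$ have the same profile and lead from $(q,q')$ to the same pair of states. Repeat the factor between them $k$ times to obtain $w^*$.
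- For $\mathrm{loop}(u)$, let $w=u^L$. Two of the profiles $[u^0],\dots,[u^L]$ are equal, so $[u^j]=[u^L]$ for some $j\ge k$. Put $w^*=u^j$.

In both cases $|w^*|\ge k$, $[w^*]=[w]$ and $\mathrm{last}(w^*)=\mathrm{last}(w)$. In the first case, $w^*$ is forced from $q$ and $q'$. In the second, by Lemma 2.4, it is forced from every state from which $w$ is. The target is $\iota(\mathrm{suf}_k(w^*))$ if $\mathrm{suf}_k(w^*)$ is a context, and an arbitrary state located at $\mathrm{last}(w)$ otherwise.

**Proposition 5.4.** *This scheme is winning.*

*Proof.* Consider a run on a play $v_0x_0x_1\cdots$, where the words $x_i$ are separated by the jumps. We construct contexts $z_i$, starting with $z_0=v_0$, such that $x_i$ is read from $\iota(z_i)$. For each finite $x_i$ we also construct a nonempty word $x_i'$, playable from $z_i$, with $[x_i']=[x_i]$ and $z_i\cdot x_i'=z_{i+1}$.

Write $x_i=xw$, where $w$ is the forced word that permits the next jump. Then $w^*$ is also forced from $\iota(z_i)\cdot x$. By Proposition 5.2(b), some word $x_i'=x'w^*$ with $[x']=[x]$ is playable from $z_i$. It has the same profile as $x_i$. By (C1), $z_{i+1}=z_i\cdot x_i'$ equals $\mathrm{suf}_k(w^*)$. This word is therefore a context, and the jump leads to $\iota(z_{i+1})$.

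If there are infinitely many jumps, then $v_0x_0'x_1'\cdots$ is a $\sigma$-play. It is in $W$, and by (1) so is the given play.

Otherwise some $x_j$ is infinite. Let $h=v_0x_0\cdots x_{j-1}$ and $h'=v_0x_0'\cdots x_{j-1}'$. Then $h'$ is a $\sigma$-history with context $z_j$, so $I\cdot h=I\cdot h'\subseteq B_{z_j}$. By Proposition 5.2(a), $x_j\in W_{B_{z_j}}\subseteq W_{I\cdot h}$. Hence $hx_j\in W$. ∎

### 5.3 Algorithm

*Proof of Theorem 5.1.* Both $L$ and $\log|Q|$ are $(|V|\cdot2^{n^2})^{O(1)}$. Proposition 5.4 and Theorem 3.2 therefore give a winning strategy with recall $K=(|V|\cdot2^{n^2})^{O(1)}$, with absolute constants.

The algorithm guesses a move for each path of length at most $K$ that ends in $V_E$. This table has doubly exponential size. It then checks that the product of the resulting graph of contexts with $\mathcal N$ has no reachable accepting cycle. The check takes time polynomial in the size of the table and of $\mathcal N$. ∎

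The bound on the recall is optimal up to the polynomial in the exponent.

**Proposition 5.5.** *There are games with $|V|=O(n)$ and $\mathcal N$ deterministic that Eve wins with bounded recall, but only with recall $2^{\Omega(\sqrt{n\log n})}$.*

*Proof.* Let $r_1,\dots,r_j$ be the first $j$ primes and $r$ their product. Adam picks $i\le j$, stays on a self-loop for as long as he likes, and then moves to a vertex $e$ of Eve. He loses if he stays forever. The vertex $e$ has a self-loop and an edge to a sink, and Eve must leave it after a number of visits divisible by $r_i$. A deterministic Büchi automaton with $n=O(\sum_i r_i)=O(j^2\log j)$ states accepts the losing plays.

Eve wins with recall $r$ by leaving when she sees $e^r$. Suppose she wins with recall $k$, and let Adam take his self-loop $k$ times. She then leaves after a number $m$ of visits that does not depend on $i$, so $r$ divides $m$. If $k<m$, she would see $e^k$ at both visit $m-1$ and visit $m$, where she makes different moves. Hence $k\ge r\ge j!=2^{\Omega(\sqrt{n\log n})}$. ∎

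### 5.4 LTL and partial observation

**Corollary 5.6.** *The bounded recall problem is decidable for LTL objectives. If some recall suffices, then so does one that is polynomial in the arena and doubly exponential in the formula.*

*Proof.* The negation of a formula $\psi$ has a Büchi automaton with $2^{O(|\psi|)}$ states [VW94]. Apply Theorem 5.1. ∎

A *parity game with partial observation* is a finite nondeterministic transition system with an initial state, in which every action is enabled in every state. Each state carries an observation and a priority. A *controller* maps each sequence $o_0a_0o_1\cdots o_t$ of observations and actions to an action. It *wins* if every infinite sequence of states compatible with it satisfies the parity condition. It has a *finite window* if, for some $k$, it depends only on the last $k$ symbols.

**Corollary 5.7.** *Whether a parity game with partial observation has a winning controller with a finite window is decidable in 2NEXPTIME. If it has one, then a window of exponential length suffices.*

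*Proof.* Let $V_E$ be the set of observations and $V_A$ the set of actions, with all edges in both directions. Let $v_0$ be the initial observation. Strategies of Eve are then exactly the controllers, and recall corresponds to window length. The automaton $\mathcal N$ guesses a compatible sequence of states, together with an odd priority that is the largest one seen infinitely often. It has polynomially many states, so Theorem 5.1 applies. ∎

## 6 Conclusion

It is decidable whether an $\omega$-regular game can be won by looking at a window of the play. When it can, an exponential window suffices, and such a window is sometimes needed. For safety objectives the problem is NEXPTIME-complete.

Two questions remain. The first is the exact complexity for general objectives, which lies between NEXPTIME and 2NEXPTIME. The second concerns windows that contain Eve's observations but not her actions. Our proof does not cover this variant, because it relies on her moves to carry signals.
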